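\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[4]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\tN}{\widetilde N}
\newcommand{\tM}{\widetilde M}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor modules without the weight condition]{Tensor modules over Lie superalgebras of vector fields without the weight condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all submodules and the isomorphism classes of the tensor modules $P\otimes M$ over the Witt superalgebras, for every simple module $P$ over the Weyl superalgebra and every simple $\gl(m,n)$-module $M$. The results hold for all simple $AV$-modules of order at most one on any smooth affine supervariety, and follow from an exact description of the image of the enveloping algebra. On ordinary varieties we extend them to all finite orders. We show that this extension is false on $\C^{m|n}$ whenever $m,n\geq1$.

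\vspace{0.3cm}
\noindent{\it Keywords}: Witt superalgebra, tensor module, $AV$-module, de Rham complex

\noindent{\it MSC2020}: 17B10, 17B35, 17B65, 17B66
\end{abstract}

\section{Introduction}

We work over $\C$ and fix integers $m,n\geq0$ with $m+n>0$. Put $A^+_{m,n}=\C[t_1,\dots,t_m]\otimes\Lambda(\xi_1,\dots,\xi_n)$, and let $A_{m,n}$ be its localization at $t_1\cdots t_m$. The derivations of these algebras form the Witt superalgebras $W^+_{m,n}$ and $W_{m,n}$. Their differential operators form the Weyl superalgebras $K^+_{m,n}$ and $K_{m,n}$. A module $P$ over the Weyl superalgebra and a $\gl(m,n)$-module $M$ give a tensor module $F(P,M)=P\otimes M$ over the Witt superalgebra.

Tensor modules occur in the classification of simple weight modules \cite{BF,CLX,LX,XL} and of Whittaker modules \cite{FT}. Their simplicity was settled for $n=0$ in \cite{LLZ}. A related family for $W_{1,1}$ is studied in \cite{CLP}. Tensor modules are examples of $AV$-modules, that is, modules with compatible actions of functions and vector fields; see \cite{BI,BR} for the recent theory. For smooth affine varieties, simplicity over vector fields was proved in \cite{BNZ} for gauge modules attached to simple finite-dimensional $\gl_m$-modules outside the de Rham complex. For $AV$-modules of higher order there are simplicity results on the line \cite{LL} and for modules supported at a point \cite{Ru,LC}.

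The closest work to ours is that of Xue and Wang \cite{XW}. Assuming that $M$ is a simple \emph{weight} module, they decide when $F(P,M)$ is simple and find its simple subquotients. Their exceptional modules $M$ come from weight modules over $K^+_{n,m}$, as formulated in \cite[Section 2.5]{CLX}. Their isomorphism criterion \cite[Theorem 4.9]{XW} excludes a class of modules $M$ which contains all the exceptional ones. We remove both restrictions. Let $|i|$ be $0$ for $i\leq m$ and $1$ for $i>m$, and define elements of $U(\gl(m,n))$ by
\begin{equation}\label{Q}
Q_{ijkl}=E_{ij}E_{kl}-\delta_{jk}E_{il}+(-1)^{|i||j|+|j||k|+|k||i|}(E_{kj}E_{il}-\delta_{ij}E_{kl}).
\end{equation}
Let $P$ and $M$ be arbitrary simple modules. We prove that $F(P,M)$ is simple unless all $Q_{ijkl}$ annihilate $M$. In the remaining case $F(P,M)$ is a term of a de Rham complex, and its nonzero proper submodules are exactly the nonzero proper subspaces between the coboundaries and the cocycles. For $n\geq2$ this case includes modules missing from the list in \cite{XW}. We also prove that $F(P,M)$ determines $P$ and $M$ up to parity, with one exception in dimension $1|0$. These statements are special cases of theorems about all simple $AV$-modules of order at most one on any smooth affine supervariety, with no finiteness or holonomicity assumption.

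The quadratic elements that we use descend from the differentiators of \cite{BF} and from the computations in \cite{LLZ,BNZ,XW}. The complexes are algebraic versions of the pseudodifferential forms of \cite{BL}. Images of the enveloping algebra of the Witt algebra were studied in \cite{CM,PT}. Our main step is to compute such an image in every dimension. It contains the two-sided ideal generated by the quadratic elements, and Cartan's formula describes it modulo that ideal.

Section 2 fixes the notation. In Section 3 we compute the image and deduce simplicity outside the exceptional case (Theorem \ref{image}). Section 4 determines submodules and isomorphisms; the result for $F(P,M)$ is Theorem \ref{main}. Section 5 asks whether the bound on the order can be dropped. For finite orders the answer is yes if $n=0$ (Theorem \ref{higher}), and no on $\C^{m|n}$ if $m,n\geq1$ (Theorem \ref{counter}). Two proofs are deferred to the Appendix.

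\section{Preliminaries}

Modules and subspaces are $\Z_2$-graded, homomorphisms are even, brackets are supercommutators, and elements in formulas are homogeneous. We write $N\simeq N'$ if $N$ is isomorphic to $N'$ or to its parity change. A module over a Lie superalgebra is \emph{trivial} if the action is zero.

\vspace{3mm}\noindent 2.1 {\bf Vector fields.}
Let $A$ be the coordinate ring of a smooth affine supervariety of dimension $m|n$, and let $W=\Der A$. Let $\Omega^1$ be the module of K\"ahler differentials, with $|df|=|f|+1$. We use smoothness in the following form. The algebra $A$ is finitely generated, and there are finitely many even elements $h$ generating the unit ideal such that each localization $\Omega^1_h$ has an $A_h$-basis $dx_1,\dots,dx_{m+n}$, with $x_i\in A$ and $|x_i|=|i|$. We call these data \emph{charts}. Thus $\Omega^1$ and $W$ are finitely generated projective $A$-modules, and $W_h=\Der A_h$ has a basis $\p_i$ with $\p_i(x_j)=\delta_{ij}$. In particular, the functions $\eta(f)$, for $\eta\in W$ and $f\in A$, generate the unit ideal.

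\vspace{3mm}\noindent 2.2 {\bf $AV$-modules.}
An $AV$-module is a module over the smash product $A\#U(W)$. This algebra is generated by $A$ and elements $L_\eta$, linear in $\eta\in W$, with $[L_\eta,L_\mu]=L_{[\eta,\mu]}$ and $[L_\eta,f]=\eta(f)$.

The elements $\delta f=1\otimes f-f\otimes1$ of $A\otimes A$ act on $A\otimes W$. Let $\sigma_r(f_1,\dots,f_r;\eta)$ be the image of $\delta f_1\cdots\delta f_r(1\otimes\eta)$ under $a\otimes\mu\mapsto aL_\mu$. The element
$$\sigma(f,\eta):=\sigma_1(f;\eta)=L_{f\eta}-fL_\eta$$
supercommutes with $A$. For $r\geq s$, every $\sigma_r$ is an $A$-linear combination of elements $\sigma_s$. Hence every $\sigma_r$ with $r\geq1$ supercommutes with $A$. The construction is $W$-equivariant, so the $A$-span of the $\sigma_r$ is stable under $[L_\mu,\,\cdot\,]$.

The \emph{order} of an $AV$-module is the least $r\geq0$ such that all $\sigma_{r+1}$ act as zero. Modules of finite order are called differentiable in \cite{BI}. Let $R_r$ be the quotient of $A\#U(W)$ by the ideal generated by the $\sigma_{r+1}$, and let $\bar U_r\subset R_r$ be the image of $U(W)$. In $R_r$, the element $\sigma_r$ is a derivation in each $f_i$ and is $A$-linear in $\eta$, with the usual signs. Put $R=R_1$ and $\bar U=\bar U_1$, and let $\bar U^+\subset\bar U$ be the image of $U(W)W$. In $R$ we have
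\begin{equation}\label{ord1}
\begin{split}
\sigma(fg,\eta)&=f\sigma(g,\eta)+(-1)^{|f||g|}g\sigma(f,\eta),\\
\sigma(f,g\eta)&=(-1)^{|f||g|}g\sigma(f,\eta).
\end{split}
\end{equation}

\begin{lemma}\label{ideal}
Suppose that $q\in R_r$ supercommutes with $A$ and that $Aq\subset\bar U_r$. Then the ideal $I=R_rqR_r$ lies in $\bar U_r$. If $N$ is a simple $R_r$-module with $qN\neq0$, then $N$ is simple over $W$, and every $W$-homomorphism from $N$ to an $R_r$-module is $A$-linear.
\end{lemma}
\begin{proof}
Since $R_r=\bar U_rA=A\bar U_r$, we have $I=\bar U_rAqA\bar U_r\subset\bar U_r$. The vectors of $N$ killed by $I$ form a proper $R_r$-submodule, which must be zero. So a nonzero $W$-submodule $N'$ contains the nonzero $R_r$-submodule $IN'$, and $N'=N$. If $\phi$ is a $W$-homomorphism, then $\phi(axv)=ax\phi(v)=a\phi(xv)$ for $a\in A$, $x\in I$ and $v\in N$. As $IN=N$, the map $\phi$ is $A$-linear.
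\end{proof}

\vspace{3mm}\noindent 2.3 {\bf Differential forms.}
Let $\Omega=\bigoplus_{p\geq0}\Omega^p$ be the supersymmetric algebra of $\Omega^1$ over $A$, with its odd differential $d$. The contraction $\iota_\eta$ is the derivation of $\Omega$ with $\iota_\eta(A)=0$ and $\iota_\eta(df)=\eta(f)$. The Lie derivative is $L_\eta=[\iota_\eta,d]$. We have
$$\iota_{f\eta}=f\iota_\eta,\qquad[\iota_\eta,\iota_\mu]=0,\qquad[L_\eta,\iota_\mu]=\iota_{[\eta,\mu]},\qquad[L_\eta,d]=0,$$
and $[L_\eta,L_\mu]=L_{[\eta,\mu]}$.

Let $\D=\bigoplus_{p\in\Z}\D_p$ be the algebra of operators on $\Omega$ generated by $\Omega$ and $\Der\Omega$, graded by the change in the degree of forms. Note that $d\in\D_1$. Expanding $[f\iota_\eta,d]$ shows that Lie derivatives define a homomorphism $\theta:R\to\D_0$ with
\begin{equation}\label{theta}
\theta(\sigma(f,\eta))=(-1)^{|f|+|\eta|}\,df\,\iota_\eta.
\end{equation}

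\begin{lemma}\label{span}
The map $\theta$ is onto, $\D_{-1}=\D_0\iota_W$, and $\D_1=\D_0\Omega^1$.
\end{lemma}
\begin{proof}
Since $\Omega^1$ is finitely generated and projective, a derivation of $\Omega$ agrees on $A$ with an $\Omega$-linear combination of Lie derivatives. The difference is an $\Omega$-linear combination of contractions. Hence $\D$ is generated by $\Omega$, $L_W$ and $\iota_W$. By the commutation relations, it is spanned by products of each one of the three shapes
$$\omega\,\iota\cdots\iota\,L\cdots L,\qquad\omega\,L\cdots L\,\iota\cdots\iota,\qquad L\cdots L\,\iota\cdots\iota\,\omega\qquad(\omega\in\Omega).$$
The last two shapes give the assertions about $\D_{-1}$ and $\D_1$. The operator $dg_1\cdots dg_p\,\iota_{\eta_1}\cdots\iota_{\eta_p}$ equals $\pm\prod_i(dg_i\,\iota_{\eta_i})$ plus terms with fewer contractions. So the first shape, \eqref{theta} and induction on $p$ show that $\theta$ is onto.
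\end{proof}

\vspace{3mm}\noindent 2.4 {\bf Graded-simple modules.}
Let $\mathcal E$ be a $\Z$-graded superalgebra. A nonzero $\Z$-graded module $T$ is \emph{graded-simple} if its only $\Z$-graded submodules are $0$ and $T$. In that case
\begin{equation}\label{cyc}
\mathcal E_pv=T_{p+p'}\qquad\text{for }0\neq v\in T_{p'},
\end{equation}
so each $T_p$ is zero or simple over $\mathcal E_0$. Conversely, every simple $\mathcal E_0$-module $N$ is the degree zero part of a unique graded-simple module $\tN$. It is the quotient of $\mathcal E\otimes_{\mathcal E_0}N$ by the largest $\Z$-graded submodule which vanishes in degree zero.

\vspace{3mm}\noindent 2.5 {\bf Tensor modules.}
Here let $A=A^+_{m,n}$ or $A_{m,n}$, with coordinates $(x_i)=(t_1,\dots,t_m,\xi_1,\dots,\xi_n)$, and let $K$ be the corresponding Weyl superalgebra. The action of $W$ on $F(P,M)$ is given by the Lie homomorphism \cite[(3.1)]{XW}
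$$\pi(f\p_j)=f\p_j\otimes1+\sum_i(-1)^{|i|(|f|+1)}\p_i(f)\otimes E_{ij}.$$
Together with $f\mapsto f\otimes1$, it defines a surjection $\pi:R\to K\otimes U(\gl(m,n))$ with $\pi(\sigma(x_i,\p_j))=1\otimes E_{ij}$.

A simple $K$-module has the form $P=P_1\otimes\Lambda(\xi_1,\dots,\xi_n)$, with $P_1$ simple over the Weyl algebra in the even variables. So $P$ is simple as an ungraded module, and its endomorphisms are scalars. By the density theorem, the $K$-submodules of $P\otimes M$ are the spaces $P\otimes M'$ with $M'\subset M$, and $M$ is the multiplicity space of $P$. It follows that $F(P,M)$ is a simple $R$-module when $P$ and $M$ are simple. It also follows that two such $R$-modules satisfy $F(P,M)\simeq F(P',M')$ if and only if $P\simeq P'$ and $M\simeq M'$.

Put $y_i=(-1)^{|i|}dx_i$. Let $\K\cong K^+_{n,m}$ be the Weyl superalgebra in the $y_i$, graded by $\deg y_i=1$. Then
\begin{equation}\label{flat}
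\D=K\otimes\K,\qquad d=\sum_i(-1)^{|i|}\p_i\otimes y_i,\qquad\theta=(1\otimes\kappa)\circ\pi,
\end{equation}
where $\kappa:U(\gl(m,n))\to\K_0$ sends $E_{ij}$ to $y_i\,\p/\p y_j$. We write $\mathrm{Str}$ for the one-dimensional module on which $E_{ij}$ acts as $(-1)^{|i|}\delta_{ij}$.

\section{Simplicity of $AV$-modules of order at most one}

We return to a general $A$. For $f,g\in A$ and $\eta,\mu\in W$, put $\epsilon=(-1)^{|f||\eta|+|\eta||g|+|g||f|}$ and define elements of $R$ by
\begin{align*}
\tau(f,\eta,g,\mu)&=\sigma(f,\eta)\sigma(g,\mu)-\sigma(f,\eta(g)\mu),\\
q(f,\eta,g,\mu)&=\tau(f,\eta,g,\mu)+\epsilon\,\tau(g,\eta,f,\mu).
\end{align*}
Let $J$ be the ideal of $R$ generated by all the elements $q$. In the setting of 2.5, we have $\pi(q(x_i,\p_j,x_k,\p_l))=1\otimes Q_{ijkl}$.

\begin{lemma}\label{diff}
Each $q=q(f,\eta,g,\mu)$ supercommutes with $A$ and satisfies $Aq\subset\bar U$.
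\end{lemma}
\begin{proof}
The first assertion holds because it holds for $\sigma$. By \eqref{ord1}, $aq=\pm q(f,\eta,g,a\mu)$ for $a\in A$. It therefore suffices to prove
\begin{equation}\label{qU}
q=L_{f\eta}L_{g\mu}+\epsilon L_{g\eta}L_{f\mu}-(-1)^{|g||\eta|}L_{fg\eta}L_\mu-(-1)^{|f||\eta|}L_\eta L_{fg\mu}.
\end{equation}
This identity and the relations of $R$ are multilinear and obey the sign rule. After tensoring with a Grassmann algebra and multiplying each odd argument by a new odd generator, we may assume that all four arguments are even. Then
$$\sigma(f,\eta)\sigma(g,\mu)=L_{f\eta}L_{g\mu}-fL_\eta L_{g\mu}-g\sigma(f,\eta)L_\mu.$$
Symmetrizing in $f,g$ and using \eqref{ord1}, we get
\begin{align*}
\sigma(f,\eta)\sigma(g,\mu)+\sigma(g,\eta)\sigma(f,\mu)={}&L_{f\eta}L_{g\mu}+L_{g\eta}L_{f\mu}-L_{fg\eta}L_\mu\\
&-fL_\eta L_{g\mu}-gL_\eta L_{f\mu}+fgL_\eta L_\mu.
\end{align*}
Also $L_{fg\mu}=fL_{g\mu}+gL_{f\mu}-fgL_\mu$ by \eqref{ord1}, so
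$$L_\eta L_{fg\mu}=fL_\eta L_{g\mu}+gL_\eta L_{f\mu}-fgL_\eta L_\mu+\eta(f)\sigma(g,\mu)+\eta(g)\sigma(f,\mu).$$
The sum of the last two equations is \eqref{qU}.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{kernel}
The kernel of $\theta$ is $J$. The map $\kappa$ is onto, and its kernel is generated by the $Q_{ijkl}$.
\end{lemma}

\begin{theorem}\label{image}
\begin{itemize}
\item[(1)] We have $\theta(\bar U^+)=[\D_{-1},d]$ and $\bar U=\theta^{-1}(\C+[\D_{-1},d])$.
\item[(2)] Let $N$ be a simple $R$-module with $JN\neq0$. Then $N$ is simple over $W$, and every $W$-homomorphism from $N$ to an $R$-module is $A$-linear.
\end{itemize}
\end{theorem}
\begin{proof}
Lemmas \ref{ideal} and \ref{diff} give (2) and the inclusion $J\subset\bar U$. By Lemma \ref{span} and the equality $R=\bar UA$,
$$\D_{-1}=\theta(\bar U)A\iota_W=\theta(\bar U)\iota_W.$$
Elements of $\theta(\bar U)$ supercommute with $d$, so $[\theta(u)\iota_\eta,d]=\theta(uL_\eta)$ for $u\in\bar U$. This proves the first equality in (1). The second follows because $\ker\theta=J\subset\bar U$.
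\end{proof}

\section{Submodules, subquotients and isomorphisms}

Let $N$ be a simple $R$-module with $JN=0$. By Lemmas \ref{span} and \ref{kernel}, it is a simple $\D_0$-module. It is therefore the degree zero part of a unique graded-simple $\D$-module $\tN$, which is a complex under $d$. Put
$$B(N)=d\tN_{-1},\qquad Z(N)=\ker(d:N\to\tN_1).$$
Every nonzero $\tN_p$ is again a simple $R$-module killed by $J$, and its complex is a shift of $\tN$. We say that an $R$-module has \emph{Berezinian type} if every $\sigma(f,\eta)$ acts on it as $(-1)^{|f||\eta|}\eta(f)$.

\begin{lemma}\label{ends}
Let $N$ be a simple $R$-module with $JN=0$.
\begin{itemize}
\item[(1)] If $\tN_p$ and $\tN_{p+1}$ are nonzero, then $d\tN_p\neq0$.
\item[(2)] $B(N)=0$ if and only if $\tN_{-1}=0$, if and only if $N$ has order zero.
\item[(3)] $Z(N)=N$ if and only if $\tN_1=0$, if and only if $N$ has Berezinian type.
\item[(4)] The cases {\rm(2)} and {\rm(3)} do not occur together.
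\end{itemize}
\end{lemma}
\begin{proof}
If $d\tN_p=0$, then $df=[d,f]$ kills $\tN_p$ for all $f$. Hence $\tN_{p+1}=\D_0\Omega^1\tN_p=0$ by \eqref{cyc} and Lemma \ref{span}. This proves (1) and the first equivalences in (2) and (3).

By \eqref{theta}, $N$ has order zero exactly when $\Omega^1\iota_WN=0$. This holds if $\tN_{-1}=0$. If $\tN_{-1}\neq0$, there is a nonzero $w\in\iota_WN$, and $N=\D_0\Omega^1w$ shows that $\Omega^1w\neq0$. This proves (2). Since
$$\iota_\eta\circ df=\eta(f)-(-1)^{|f||\eta|}\theta(\sigma(f,\eta)),$$
Berezinian type means $\iota_W\Omega^1N=0$. The same argument, with $\Omega^1$ and $\iota_W$ interchanged, proves (3). If both cases held, all $\eta(f)$ would kill $N$, contrary to 2.1.
\end{proof}

\begin{theorem}\label{lattice}
Let $N$ be a simple $R$-module.
\begin{itemize}
\item[(1)] If $JN=0$, the $W$-submodules of $N$ are $0$, $N$ and the subspaces between $B(N)$ and $Z(N)$.
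\item[(2)] If $JN=0$, then $Z(N)/B(N)$ is trivial, and each of $B(N)$ and $N/Z(N)$ is zero or a nontrivial simple module. If $Z(N)\neq N$, then $N/Z(N)\simeq B(\tN_1)$.
\item[(3)] $N$ is simple over $W$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $JN\neq0$;
\item[(b)] $N$ has order zero and has no nonzero $W$-invariant vector;
\item[(c)] $N$ has Berezinian type and $WN=N$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
Assume $JN=0$, and write $B=B(N)$ and $Z=Z(N)$. Let $0\neq v\in N$. Theorem \ref{image} gives $\bar U^+v=[\D_{-1},d]v$. If $dv=0$, then by \eqref{cyc}
\begin{equation}\label{closed}
\bar U^+v=d\,\D_{-1}v=B.
\end{equation}
Suppose $dv\neq0$. For $x\in\D_{-2}$ we have $[xd,d]=\pm dxd$, so $\bar U^+v$ contains $d\,\D_{-2}\,dv=d\tN_{-1}=B$. For $x\in\D_{-1}$ we have $[x,d]v\equiv x\,dv$ modulo $B$. Since $\D_{-1}dv=N$, we conclude that
\begin{equation}\label{open}
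\bar U^+v=N.
\end{equation}
Equations \eqref{closed} and \eqref{open} prove (1). They also show that $Z/B$ is trivial and that $B$ is zero or nontrivial simple. The map $d$ supercommutes with $W$ and identifies $N/Z$ with $dN$, up to parity. This proves (2).

For (3), Theorem \ref{image} lets us assume $JN=0$. If $N$ has neither order zero nor Berezinian type, then $0\neq B\subset Z\neq N$ by Lemma \ref{ends}, so $N$ is not simple. If $N$ has order zero, then $B=0$ and $Z\neq N$, and $Z$ is the space of invariants by \eqref{closed} and \eqref{open}. If $N$ has Berezinian type, then $Z=N$ and $WN=B\neq0$. In both cases the claim follows from (1).
\end{proof}

Thus a simple $AV$-module $N$ of order exactly one has a unique simple $W$-submodule $S(N)$, and it is nontrivial. It equals $N$ if $JN\neq0$, and $B(N)$ otherwise. By Theorem \ref{lattice}, every nontrivial simple $W$-subquotient of a simple $R$-module is of this form, up to parity. The next theorem shows that this list has no repetitions.

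\begin{theorem}\label{iso}
Let $N$ and $N'$ be simple $R$-modules.
\begin{itemize}
\item[(1)] If both have order one, then $S(N)\simeq S(N')$ over $W$ if and only if $N\simeq N'$ over $R$.
\item[(2)] $N\simeq N'$ over $W$ if and only if either $N\simeq N'$ over $R$, or the following holds after possibly interchanging them: $(m,n)=(1,0)$, $N$ has order zero, $d:N\to\tN_1$ is bijective, and $N'\simeq\tN_1$ over $R$.
\end{itemize}
\end{theorem}
\begin{proof}
In both parts only necessity needs proof.

(1) After a parity change, let $\phi:S(N)\to S(N')$ be an isomorphism. If $JN\neq0$, then $\phi$ is a nonzero $R$-homomorphism $N\to N'$ by Theorem \ref{image}, and we are done. The case $JN'\neq0$ is symmetric.

Assume that $J$ kills both modules. Choose $0\neq v\in B(N)$ and put $v'=\phi(v)$. The $\Z$-graded submodule $\D(v,v')$ of $\tN\oplus\tN'$ is either the graph of an isomorphism or the whole sum. In the first case $N\cong N'$. In the second case, Lemma \ref{ends} lets us choose $x\in\D_{-1}$ with $xv=0$ and $dxv'\neq0$. Since $dv=0$ and $dv'=0$, the operator $[x,d]$ kills $v$ but not $v'$. It comes from $U(W)$ by Theorem \ref{image}, which contradicts $\phi(v)=v'$.

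(2) If both modules have order one, apply (1) to their simple submodules. If both have order zero, their quotients by the invariants are $S(\tN_1)$ and $S(\tN'_1)$, up to parity. By (1), $\tN_1\simeq\tN'_1$, and the uniqueness in 2.4 gives $N\simeq N'$ over $R$.

Finally, let $N$ have order zero and $N'$ order one. All proper $W$-submodules of $N$ are trivial, while $S(N')$ is not. So both modules are simple over $W$, and $S(N')=N'\simeq N\simeq S(\tN_1)$. By (1), $N'\simeq\tN_1$ over $R$. Hence $\tN_1$ is simple over $W$, and $d:N\to\tN_1$ is bijective. Then $d\tN_1=0$, so $\tN_2=0$ by Lemma \ref{ends}. Thus $\Omega^2N=0$. Since also $\iota_WN=0$, the functions $\iota_\eta\iota_\mu(\omega)$ with $\omega\in\Omega^2$ kill $N$. Unless $(m,n)=(1,0)$, every chart has a nonzero product $dx_i\,dx_j$, and these functions generate the unit ideal. Therefore $(m,n)=(1,0)$.
\end{proof}

We now specialize to the Witt superalgebras.

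\begin{theorem}\label{main}
Let $A=A^+_{m,n}$ or $A_{m,n}$. Let $P,P'$ be simple $K$-modules, and let $M,M'$ be arbitrary simple $\gl(m,n)$-modules.
\begin{itemize}
\item[(1)] $F(P,M)$ is simple over $W$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $Q_{ijkl}M\neq0$ for some $i,j,k,l$;
\item[(b)] $M$ is trivial and $P\not\simeq A$;
\item[(c)] $M\simeq\mathrm{Str}$ and $P=\sum_i\p_iP$.
\end{itemize}
\item[(2)] All $Q_{ijkl}$ kill $M$ if and only if $M=\tM_0$ for a graded-simple $\K$-module $\tM$. In this case the submodules of $F(P,M)$ are $0$, $F(P,M)$ and the subspaces between
$$B=d(P\otimes\tM_{-1})\quad\text{and}\quad Z=(P\otimes M)\cap\ker d,$$
with $d$ as in \eqref{flat}. If moreover the identity matrix acts on $M$ by a scalar $c\notin\{-n,-n+1,\dots,m\}$, then $B=Z$ is the only nonzero proper submodule.
\item[(3)] If $M$ is nontrivial, then $F(P,M)$ has a unique simple submodule. This submodule determines $P$ and $M$ up to parity, among pairs with $M$ nontrivial.
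\item[(4)] $F(P,M)\simeq F(P',M')$ if and only if $P\simeq P'$ and either $M\simeq M'$, or $(m,n)=(1,0)$, $\p_1$ is bijective on $P$, and $M,M'$ are the trivial module and $\mathrm{Str}$, up to order and parity.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{flat} and Lemma \ref{kernel}, $J$ kills $N=F(P,M)$ exactly when all $Q_{ijkl}$ kill $M$. This happens exactly when $M$ is a $\K_0$-module, and then $\tN=P\otimes\tM$.

The module $N$ has order zero exactly when $M$ is trivial. In that case it has a nonzero invariant vector exactly when $P\simeq K/\sum_iK\p_i\cong A$. The module $N$ has Berezinian type exactly when $M\simeq\mathrm{Str}$. In that case $f\p_j$ acts on $P$ as $(-1)^{|f||j|}\p_j\circ f$, so $WN=\sum_i\p_iP\otimes M$. Theorems \ref{lattice} and \ref{iso}, together with 2.5, now give everything except the last sentence of (2).

For that sentence, put $\zeta=\sum_j\xi_j\,\p/\p\xi_j$. Then
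$$\pi(\zeta)=\zeta\otimes1+1\otimes\Big(c-\sum_{i\leq m}E_{ii}\Big)\quad\text{on }N.$$
For $i\leq m$ we have $Q_{iiii}=2(E_{ii}^2-E_{ii})$. So $\pi(\zeta)$ is diagonalizable with eigenvalues in $c+\{-m,\dots,n\}$, and none of these is zero. Hence $Z=\pi(\zeta)Z\subset B$ by \eqref{closed}. The identity matrix acts by $0$ on the trivial module and by $m-n$ on $\mathrm{Str}$. So $M$ is neither of these, and $0\neq B=Z\neq N$ by Lemma \ref{ends}.
\end{proof}

\begin{remark}
For $n\geq2$, the exceptional list of \cite{XW} is incomplete once the weight condition is dropped. The $\Z$-graded left ideal $\K(y_{m+2}\,\p/\p y_{m+1}-1)$ is proper, since it kills $\exp(y_{m+1}/y_{m+2})$. Dividing $\K$ by a maximal $\Z$-graded left ideal containing it gives a graded-simple module $\tM$ with a vector $0\neq v\in\tM_0$ such that $E_{m+2,m+1}v=v$. A root vector has no nonzero eigenvalue on a weight module. So $M=\tM_0$ is not a weight module, and $F(P,M)$ is nonsimple for every simple $P$.
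\end{remark}

\section{Modules of higher order}

It is natural to ask whether every simple $AV$-module of order greater than one is simple over $W$. We first give a positive answer for finite orders on ordinary varieties.

\begin{theorem}\label{higher}
Let $N$ be a simple $AV$-module of finite order $r\geq2$. Assume either that $n=0$, or that $\sigma_r(f,\dots,f;\eta)^2N\neq0$ for some even $f$ and $\eta$. Then $N$ is simple over $W$, and every $W$-homomorphism from $N$ to an $AV$-module of order at most $r$ is $A$-linear.
\end{theorem}
\begin{proof}
Fix even $f$ and $\eta$. Write $s_j(\mu)=\sigma_j(f,\dots,f;\mu)$, with $s_0(\mu)=L_\mu$. Since $1\otimes f=f\otimes1+\delta f$, we have $L_{f^i\mu}=\sum_{j\leq r}\binom ijf^{i-j}s_j(\mu)$ in $R_r$. Thus, for $0\leq i\leq2r$,
\begin{align*}
L_{f^i\eta}L_{f^{2r-i}\mu}={}&\sum_{j,l\leq r}\binom ij\binom{2r-i}lf^{2r-j-l}s_j(\eta)s_l(\mu)\\
&+\sum_{l\leq r}\binom{2r-i}l(2r-i-l)f^{2r-l-1}\eta(f)s_l(\mu).
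\end{align*}
As $r\geq2$, every coefficient is a polynomial in $i$ of degree less than $2r$, except the one with $j=l=r$. Taking the $2r$-th difference gives
$$\sum_{i=0}^{2r}(-1)^i\binom{2r}iL_{f^i\eta}L_{f^{2r-i}\mu}=(-1)^r\binom{2r}rs_r(\eta)s_r(\mu).$$
With $\mu=a\eta$, this shows that $A\,s_r(\eta)^2\subset\bar U_r$. Lemma \ref{ideal} now proves the theorem under the second assumption.

It remains to show that the second assumption holds when $n=0$. Suppose it fails. Let $\Sigma\subset\End N$ be the $A$-span of the operators $\sigma_r(f_1,\dots,f_r;\eta)$. It is a quotient of $\mathrm{Sym}^r_A(\Omega^1)\otimes_AW$, where parity is ignored. By polarization, $\Sigma$ is generated over $A$ by finitely many operators $\sigma_r(f,\dots,f;\eta)$, and each of these has square zero.

For $s=\sigma_r(f_1,\dots,f_r;\eta)$, equivariance gives
$$[L_\mu,s]=\sum_i\sigma_r(f_1,\dots,\mu(f_i),\dots,f_r;\eta)+\sigma_r(f_1,\dots,f_r;[\mu,\eta]).$$
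Applying this to $g\mu$ and to $\mu$, we obtain
$$[\sigma(g,\mu),s]=\sum_i\mu(f_i)\sigma_r(f_1,\dots,g,\dots,f_r;\eta)-\eta(g)\sigma_r(f_1,\dots,f_r;\mu),$$
with $g$ in the $i$-th place. The right side is a derivation in $g$. Therefore $s$ commutes with
$$\sigma_2(g,g';\mu)=\sigma(gg',\mu)-g\sigma(g',\mu)-g'\sigma(g,\mu).$$
Since $r\geq2$, it follows that the elements of $\Sigma$ commute with each other. So some power of $\Sigma$ is zero, and the $AV$-submodule $\Sigma N$ is proper. Hence $\Sigma N=0$, which contradicts the order of $N$.
\end{proof}

Consequently, on a smooth affine variety, Theorems \ref{lattice} and \ref{higher} give all $W$-submodules of every simple $AV$-module of finite order. Theorem \ref{iso}(2) also extends to these modules, with $A\#U(W)$ in place of $R$.

\begin{remark}
Finiteness of the order is needed. Let $A=\C[t^{\pm1}]$, and let $V$ be a nontrivial simple highest weight $W$-module. Let $A$ act on the first factor of $N=A\otimes V$, and let $W$ act diagonally. On any given vector, $t^{-j}L_{t^j\p}$ acts as $\p\otimes1$ for large $j$. So every $AV$-submodule has the form $A\otimes V'$, and $N$ is a simple $AV$-module. It has the proper $W$-submodule $1\otimes V$. The elements $\sigma_r(t,\dots,t;\eta)$ do not all kill $1\otimes V$ for any $r$, so $N$ has infinite order.
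\end{remark}

Next we show that one odd variable is enough to create new exceptions. Let $m,n\geq1$ and $A=A^+_{m,n}$, and write $t=t_1$ and $\xi=\xi_1$. Let $\m$ be the ideal generated by all the coordinates. Let $I$ be the ideal generated by $t^2$ and the coordinates other than $t$ and $\xi$. Put
$$\mathfrak l=\m W,\qquad\mathfrak b=IW+A\p_\xi,\qquad\mathfrak c=\mathfrak b\cap\mathfrak l.$$
The space $\mathfrak b$ consists of the derivations which preserve $I$ and induce a $\C[t]$-linear derivation of $A/I$. So it is a subalgebra, and it maps onto $\C[t]/(t^2)\otimes W^+_{0,1}$. The derived algebra of this quotient is $\C[t]/(t^2)\otimes\p_\xi$. Let $\chi(\eta)$ be the coefficient of $t\xi\p_\xi$ in $\eta\in W$. It follows that $\chi$ restricts to a character of $\mathfrak b$. The following lemma is proved in the Appendix.

\begin{lemma}\label{induced}
The $\mathfrak l$-module $V=U(\mathfrak l)\otimes_{U(\mathfrak c)}\C_\chi$ is simple.
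\end{lemma}

\begin{theorem}\label{counter}
For all $m,n\geq1$, there is a simple $AV$-module of order two over $A^+_{m,n}$ which is not simple over $W^+_{m,n}$.
\end{theorem}
\begin{proof}
Let $v_0=1\otimes1\in V$, and let $A$ act on $V$ through $A/\m$. Put
$$N=(A\#U(W))\otimes_{A\#U(\mathfrak l)}V=\C[\p_1,\dots,\p_{m+n}]\otimes V.$$
Up to sign, $x_i$ acts as differentiation with respect to $\p_i$. So every nonzero $AV$-submodule meets $V$, and $N$ is simple by Lemma \ref{induced}.

For $r\geq2$, $f_1,\dots,f_r\in\m$ and $v\in V$, we have
$$\sigma_r(f_1,\dots,f_r;\eta)v=L_{f_1\cdots f_r\eta}\,v,$$
because all other terms vanish. The ideal $\m^3W$ of $\mathfrak l$ lies in $\mathfrak c\cap\ker\chi$, so it kills $V$. Thus all $\sigma_3$ kill $V$. Their common kernel is a submodule by 2.2, so they kill $N$. On the other hand, $\sigma_2(t,\xi;\p_\xi)v_0=v_0$. Hence $N$ has order two.

As a $W$-module, $N=U(W)\otimes_{U(\mathfrak c)}\C_\chi$. It maps onto the nonzero module $U(W)\otimes_{U(\mathfrak b)}\C_\chi$, and the kernel contains $\p_\xi v_0\neq0$.
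\end{proof}

We do not classify the exceptional modules of order at least two when $n>0$.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\noindent{\bf Proof of Lemma \ref{kernel}.}
By \eqref{theta},
$$\theta(\tau(f,\eta,g,\mu))=(-1)^{|f|+|\eta|+|g|+|\mu|+(|\eta|+1)(|g|+1)}\,df\,dg\,\iota_\eta\iota_\mu.$$
Interchanging $f$ and $g$ multiplies this by $-\epsilon$. So $\theta(J)=0$, and by \eqref{flat} also $\kappa(Q_{ijkl})=0$.

Let $\mathcal S$ be the supercommutative algebra with generators $e_{ij}$ of parity $|i|+|j|$ and relations
\begin{equation}\label{segre}
e_{ij}e_{kl}+(-1)^{|i||j|+|j||k|+|k||i|}e_{kj}e_{il}=0.
\end{equation}
Let $\C[y,z]$ be the free supercommutative algebra on $y_i,z_i$, both of parity $|i|+1$. We claim that the homomorphism $\mathcal S\to\C[y,z]$, $e_{ij}\mapsto y_iz_j$, is injective. In a monomial of $\mathcal S$, the row indices and the column indices can be permuted independently, up to sign. Moreover, \eqref{segre} gives $e_{ij}e_{il}=0$ if $i\leq m$, and $e_{ij}e_{kj}=0$ if $j\leq m$. So $\mathcal S$ is spanned by monomials whose two lists of indices are weakly increasing, with no index $\leq m$ repeated in either list. Up to sign, their images are distinct nonzero monomials. This proves the claim.

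The map $\kappa$ is onto by normal ordering. The associated graded algebra of $U(\gl(m,n))/(Q_{ijkl})$ is a quotient of $\mathcal S$. It maps to $\gr\K=\C[y,z]$, where $\K$ is filtered by the order of operators. By the claim this map is injective. This proves the assertion about $\kappa$.

Now filter $R/J$ by the spans of the elements $fL_{\eta_1}\cdots L_{\eta_j}$ with $j\leq p$. The associated graded algebra $G$ is a supercommutative $A$-algebra generated by the symbols $\bar L_\eta$. By \eqref{ord1}, the symbols $\bar\sigma(f,\eta)$ span a quotient of $\Omega^1\otimes_AW$, up to parity. Modulo this span, $\bar L_\eta$ is $A$-linear in $\eta$.

Fix a chart $h$, and choose $s$ and $\eta_i\in W$ with $\eta_i=h^s\p_i$ in $W_h$. Then $G_h$ is generated over $A_h$ by
$$e_{ij}=h^{-s}\bar\sigma(x_i,\eta_j)\qquad\text{and}\qquad p_i=h^{-s}\bar L_{\eta_i}.$$
The $e_{ij}$ satisfy \eqref{segre}, since the elements $q$ vanish in $R/J$.

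Operators in $\D$ extend uniquely to $\Omega_h=A_h[y]$, where $y_i=(-1)^{|i|}dx_i$. The algebra generated by $\Omega_h$ and its derivations is free over $\Omega_h$ on the ordered monomials in the $L_{\p_i}$ and $\p/\p y_i$. For the order filtration, its associated graded algebra is $A_h[y,z,w]$, where $z_i$ and $w_i$ are the symbols of $\p/\p y_i$ and $L_{\p_i}$. The map $G_h\to A_h[y,z,w]$ induced by $\theta$ sends $e_{ij}$ to $y_iz_j$. After subtracting from $p_i$ an $A_h$-linear combination of the $e_{ki}$, we may assume that it sends $p_i$ to $w_i$. By the claim, the composite
$$A_h\otimes\mathcal S\otimes\C[p_1,\dots,p_{m+n}]\twoheadrightarrow G_h\longrightarrow A_h[y,z,w]$$
is injective. So the second map is injective.

If a nonzero element of $R/J$ were killed by $\theta$, its leading symbol would therefore vanish in every $G_h$. Since the $h$ generate the unit ideal, it would vanish in $G$, which is impossible. \qed

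\vspace{3mm}\noindent{\bf Proof of Lemma \ref{induced}.}
We use the filtration argument familiar from Whittaker modules, as in \cite{Sk}. Give $\xi$ degree $0$ and every other coordinate degree $1$. Then $\mathfrak l$ and $\mathfrak c$ are $\Z$-graded, and $\chi$ vanishes outside degree $1$. A complement of $\mathfrak c$ in $\mathfrak l$ has the basis
$$u_\alpha=g\p_j,\qquad\alpha=(g,j),\quad g\in\{t,\xi,t\xi\},\quad x_j\neq\xi.$$
Let $g'\in\{\xi,t,1\}$ satisfy $gg'=t\xi$, and put $w_\alpha=x_jg'\p_\xi\in\mathfrak c$. The number $k_\alpha=1-\deg u_\alpha=\deg w_\alpha$ is $2$ if $g=\xi$, and $1$ otherwise. Up to sign, $\chi([w_\alpha,u_\beta])$ is the coefficient of $t\xi$ in $u_\beta(x_jg')$. Hence
$$\chi([w_\alpha,u_\beta])=c_\alpha\delta_{\alpha\beta},\qquad c_\alpha\in\{\pm1,\pm2\}.$$

Let $V_{\leq p}$ be spanned by the vectors $a_1\cdots a_sv_0$, where $v_0=1\otimes1$, the $a_i\in\mathfrak l$ are $\Z$-homogeneous, and $\sum_i(1-\deg a_i)\leq p$. Replacing two factors by their bracket lowers this sum by one. An element $a\in\mathfrak c$ kills $v_0$ unless $1-\deg a=0$. By the PBW theorem, $\gr V$ is therefore the free supercommutative algebra on the $u_\alpha$, with $u_\alpha$ in degree $k_\alpha>0$.

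For a monomial $u$ in the $u_\beta$, we have $(w_\alpha-\chi(w_\alpha))uv_0=[w_\alpha,u]v_0$. So $w_\alpha-\chi(w_\alpha)$ lowers the filtration by $k_\alpha$. It induces the derivation $D_\alpha$ of $\gr V$ which sends $u_\beta$ to the class of $[w_\alpha,u_\beta]v_0$ in degree $k_\beta-k_\alpha$. In particular, $D_\alpha u_\beta=c_\alpha\delta_{\alpha\beta}$ whenever $k_\beta\leq k_\alpha$.

An element killed by all $D_\alpha$ with $k_\alpha=2$ does not involve the corresponding variables. If it is also killed by those with $k_\alpha=1$, it is constant. Now take a nonzero vector of least filtration degree in a nonzero submodule of $V$. It is killed by every $w_\alpha-\chi(w_\alpha)$, so its symbol is constant. It is thus a multiple of $v_0$, and the submodule is $V$. \qed

\end{document}
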